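\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Heat kernel in fully layered conductance]
{Quenched heat kernel for the random walk in fully layered random conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the variable speed random walk on $\Z^d$ in which every line parallel to a coordinate axis carries its own conductance. These conductances are independent and have a power law tail of index $\alpha$. We find the almost sure decay of the heat kernel for all $d\ge2$ and $\alpha>0$. The return probability decays like an explicit power of time when $\alpha>\frac13$, and stretched exponentially when $\alpha\le\frac13$. We also determine the stretched exponential rate of the transition probability at every polynomial distance. When $\alpha\le\frac{d-1}2$, this rate does not depend on the distance.
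\end{abstract}

\maketitle

\section{Introduction}
This article concerns the heat kernel of a random walk among conductances that are constant along lines. For independent conductances bounded from below, Barlow and Deuschel~\cite{BD10} proved Gaussian estimates with no assumption on the upper tail. For ergodic conductances satisfying moment conditions, Andres, Deuschel and Slowik~\cite{ADS16} proved upper bounds in terms of a chemical distance. Layered conductances show how far the truth can be from these bounds.

Deuschel and Fukushima treated the model in which only the lines parallel to one axis are random. They found the stretched exponential rate of the off-diagonal heat kernel in~\cite{DF19}, and the decay of the return probability and of the Green function in~\cite{DF20}. Their proofs represent the walk by means of a random walk in random scenery. The fourth open problem of~\cite{DF19} proposes to make the lines in all directions random. The representation is then lost, and the walk may explode.

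The bounded version of this model appears in~\cite[Section~2.3]{Bis11}. Deuschel and Elad Altman~\cite{DEA25} studied the planar heavy tailed version under the name \emph{line model}. For equal tail indices $\alpha\in(\frac13,1)$, their results show that the walk does not explode and moves at most $t^{\alpha/(3\alpha-1)+o(1)}$ in time $t$. They expect explosion for $\alpha<\frac13$. They also obtain a scaling limit when only one of the two directions has infinite mean. To our knowledge, neither the return probability for infinite mean conductances nor the off-diagonal rate has been determined for this model in any dimension.

In this paper we determine both, for every $d\ge2$ and every tail index. Three features have no counterpart in~\cite{DF19,DF20}. First, the spectral dimension diverges as $\alpha\downarrow\frac13$, and in $d\ge3$ its formula changes at $\alpha=\frac12$. Second, for $\alpha\le\frac13$ the \emph{quenched} return probability is stretched exponentially small, although the graph is $\Z^d$. Third, for $\alpha\le\frac{d-1}2$ the walk reaches any polynomial distance at a cost $\exp\{-t^{o(1)}\}$. When $d\ge4$, this includes conductances with finite mean.

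In place of the random scenery we use classical analytic methods: that of Nash~\cite{Nas58}, the perturbation method of Davies~\cite{Dav87}, and the logarithmic estimate of Moser~\cite{Mos61}. The work lies in constructing the cutoff functions and functional inequalities that they require. Cutoffs built from a chemical distance go back to~\cite{BD10,ADS16}. Joining points through the best lines at successive scales is an idea familiar from the Poisson roads metric~\cite{Ken17}.

\section{Setting and results}
Let $d\ge2$. A \emph{line} is a subset of $\Z^d$ of the form $x+\Z\mathbf e_i$. Let $(\{z(\ell)\},\P)$ be independent and identically distributed random variables indexed by the lines, with
\begin{equation}\label{tail}
z\ge1,\qquad \P(z>r)=r^{-\alpha+o(1)}\quad\text{as }r\to\infty
\end{equation}
for some $\alpha>0$. When $\alpha=\frac13$, and only then, we assume that $r^{1/3}\P(z>r)$ is bounded away from $0$ and $\infty$ on $[1,\infty)$ for large $r$.

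Each edge $e$ of a line $\ell$ has conductance $\omega(e)=z(\ell)$. We write $z_i(x)=z(x+\Z\mathbf e_i)$ and $\omega(x)=2\sum_iz_i(x)$. Let $((X_t)_{t\ge0},P_x)$ be the minimal Markov chain with generator
\[
\mathcal Lf(x)=\sum_{i=1}^dz_i(x)\bigl(f(x+\mathbf e_i)+f(x-\mathbf e_i)-2f(x)\bigr),
\]
and let $p_t(x,y)=P_x(X_t=y)$. Thus the walk is killed if it explodes. We write $|x|$ for the supremum norm.

\subsection{Return probability}
Define
\[
\beta=\begin{cases}(3-\frac1\alpha)\wedge2,&d=2,\\[3pt]
(3-\frac1\alpha)\wedge2\alpha\wedge2,&d\ge3,\end{cases}
\qquad
q_0=\begin{cases}0,&\alpha>\frac13,\\[2pt]
\frac12\wedge\frac{d-1}{d+1},&\alpha=\frac13,\\[2pt]
\frac{d-1}{d+1},&\alpha<\frac13.\end{cases}
\]

\begin{theorem}\label{on}
The following hold $\P$-almost surely as $t\to\infty$.
\begin{enumerate}
\item If $\alpha>\frac13$, then $p_t(0,0)=t^{-d/\beta+o(1)}$.
\item If $\alpha=\frac13$, then $p_t(0,0)=\exp\{-t^{q_0+o(1)}\}$.
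\item If $\alpha<\frac13$, there are non-random $c,C\in(0,\infty)$ such that for large $t$,
\[
\exp\{-Ct^{\frac{d-1}{d+1}}\}\le p_t(0,0)\le\exp\{-ct^{\frac{d-1}{d+1}}\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\alpha>\frac13$ the spectral dimension is therefore $2d/\beta$. For $\alpha<\frac13$ the walk survives by hiding in a cube of side $r$ that meets no fast line. The nearest such cube is at distance about $\exp\{Cr^{d-1}\}$, but getting there costs only a power of this distance. The exponent comes from minimizing $r^{d-1}+t/r^2$. A balance of this kind is typical of \emph{annealed} trapping problems~\cite{DV79}. In the quenched problem among Poissonian obstacles, the rate is $t/(\log t)^{2/d}$ instead~\cite{Szn98}.
\end{remark}

\subsection{Off-diagonal estimate}
Let
\[
\gamma=\Bigl(1-\frac{d-1}{2\alpha}\Bigr)_+,\qquad b=1\vee(\beta-d+2),
\]
so that $b=1$ when $d\ge3$. For $\delta\ge0$, define
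\begin{equation}\label{q}
\begin{split}
q_*(\delta)&=(2\gamma\delta-1)\vee\frac{2b\gamma\delta+1-b}{b+1},\\
q(\delta)&=\bigl[(2\delta-1)\wedge\delta\wedge q_*(\delta)\bigr]_+.
\end{split}
\end{equation}

\begin{theorem}\label{off}
$\P$-almost surely, for every $\delta\ge0$ and every family $x_t\in\Z^d$ with $|x_t|\vee1=t^{\delta+o(1)}$,
\[
p_t(0,x_t)=\exp\{-t^{q(\delta)\vee q_0+o(1)}\}\quad\text{as }t\to\infty.
\]
\end{theorem}

If $\alpha\le\frac{d-1}2$, then $q(\delta)=0$ for all $\delta$. If $d\ge3$ and $\alpha>\frac{d-1}2$, then with $\frac\alpha0=\infty$,
\[
q(\delta)=\begin{cases}
0,&\delta\le\frac12,\\[2pt]
2\delta-1,&\frac12\le\delta\le\frac1{2-\gamma},\\[2pt]
\gamma\delta,&\frac1{2-\gamma}\le\delta\le\frac1\gamma,\\[2pt]
2\gamma\delta-1,&\frac1\gamma\le\delta\le\frac{\alpha}{(\alpha-d+1)_+},\\[2pt]
\delta,&\delta\ge\frac{\alpha}{(\alpha-d+1)_+}.
\end{cases}
\]

\begin{remark}
The best line within distance $R$ has conductance $R^{(d-1)/\alpha+o(1)}$. For $\gamma>0$, a segment of length $R$ on it has chemical length $R^{\gamma+o(1)}$. The Gaussian exponent for this length is $2\gamma\delta-1$, and it is the correct one in the fourth regime. In the third regime, the walk must also pay for staying on the line. In contrast to~\cite[Theorem~3]{DF19}, the exponent does not depend on the direction of $x_t$.
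\end{remark}

\section{Preliminary bounds}
We write $z(\ell)=\Phi(U(\ell))$, where the $U(\ell)$ are independent and uniform on $(0,1)$ and $\Phi$ is non-increasing. Then $\Phi(u)=u^{-1/\alpha+o(1)}$ as $u\to0$, and $\Phi(u)\asymp u^{-3}$ if $\alpha=\frac13$. Put $a=1\vee\frac1\alpha$.

Let $B_R=\{|x|\le R\}$, and let $\tau_R$ be its exit time. We write $f_Q$ for the mean of $f$ on $Q$, and
\[
\cE(f)=\sum_e\omega(e)(\nabla f(e))^2.
\]
The sum restricted to the edges inside $Q$ is $\cE_Q(f)$. The constants $c,C$ do not depend on the small parameter $\epsilon$, while $C_\epsilon$ may. By the spectral theorem, $p_t(x,x)$ is non-increasing in $t$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
p_{2t}(0,0)\ge P_0(\tau_R>t)^2/|B_R|.
\end{equation}

\subsection{Counting fast lines}
A \emph{family} in $B_N$ is the set $\cF$ of lines in one direction that meet a given rectangular box contained in $B_N$. The box may be a segment.

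\begin{lemma}\label{count}
Let $\epsilon>0$. $\P$-almost surely, for all large $N$, all families $\cF$ in $B_N$ and all $u\in(0,1]$, the following hold.
\begin{enumerate}
\item[(a)] Some $\ell\in\cF$ has $U(\ell)\le(\log N)^2/|\cF|$, and so $z(\ell)\ge|\cF|^{1/\alpha}N^{-o(1)}$.
\item[(b)] At most $C(u|\cF|+(\log N)^2)$ lines of $\cF$ have $U\le u$.
\item[(c)] If $u|\cF|\le N^{-\epsilon}$, at most $C_\epsilon$ lines of $\cF$ have $U\le u$.
\item[(d)] All lines meeting $B_N$ have $z\le N^{(d-1)/\alpha+o(1)}$.
\item[(e)] If $N^{-C}\le u\le C(\log N)^2/|\cF|$, then
\[
\sum_{\ell\in\cF:\,U(\ell)>u}z(\ell)\le N^{o(1)}(|\cF|+u^{-1/\alpha}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
There are polynomially many families, and it suffices to consider dyadic $u\ge N^{-d-1}$. So (a)--(c) follow from binomial tail bounds and the Borel--Cantelli lemma. For (d), apply this lemma along dyadic $N$. For (e), sum (b) over dyadic ranges of $U$.
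\end{proof}

From now on we work on this event, for all rational $\epsilon$.

\subsection{Poincar\'e and trace inequalities}
\begin{lemma}\label{poincare}
Let $\alpha>\frac13$. For every cube $Q\subset B_N$ whose side $s$ is a power of two, every line $\ell$ and every $f$,
\begin{align}
\sum_{x\in Q}(f(x)-f_Q)^2&\le N^{o(1)}s^\beta\cE_Q(f),\label{PI}\\
\sum_{x\in\ell\cap Q}(f(x)-f_Q)^2&\le N^{o(1)}s^{b-1}\cE_Q(f).\label{TI}
\end{align}
\end{lemma}
\begin{proof}
Suppose first that \eqref{PI} holds with some exponent $\beta'$. Let $F_\rho$ be the function obtained by averaging $f$ over the dyadic subcubes of side $\rho$. Then
\[
\sum_{\ell\cap Q}(F_\rho-F_{2\rho})^2\le N^{o(1)}\rho^{\beta'+1-d}\cE_Q(f).
\]
Summing the square roots over $\rho$ gives \eqref{TI} with the exponent $(\beta'+1-d)_+$. So it suffices to prove \eqref{PI}. For $\alpha\ge1$ this is the usual inequality, since $z\ge1$.

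Let $\alpha<1$, and consider a square in a coordinate plane. For each dyadic subsquare $S$, let $c(S)$ be the crossing point of the best horizontal and the best vertical line meeting $S$. If $S$ has side $\rho$ and parent $S'$, then $c(S)$ is joined to $c(S')$ by two segments of these lines inside $S'$. By Lemma~\ref{count}(a),
\[
\rho^2\bigl(f(c(S))-f(c(S'))\bigr)^2\le N^{o(1)}\rho^{3-1/\alpha}\cE_{S'}(f).
\]
Sum over $S$, and then use the triangle inequality in $\ell^2$ over $\rho=1,2,\dots,s/2$. This proves \eqref{PI} for squares with $\beta'=3-\frac1\alpha$.

The variance on a cube is at most the sum over $i$ of the mean variance along the lines in direction $i$. The latter is at most the mean variance in parallel planes containing those lines. Hence \eqref{PI} holds with this $\beta'$ in every dimension.

It remains to obtain the exponent $2\alpha$ when $d\ge3$ and $\frac12<\alpha<1$. Choose a dyadic $\rho$ with $\rho^{d-1}\asymp s^{2\alpha}(\log N)^2$. If $\rho>s$, then $s=N^{o(1)}$ and there is nothing to prove. Otherwise, each column $T$ of $\rho$-cubes in $Q$ contains a parallel line $\ell$ with $z(\ell)\ge s^2N^{-o(1)}$. Since $\beta'<d-1$, the trace inequality already proved gives
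\[
\sum_{\ell\cap Q}(F_\rho-f)^2\le N^{o(1)}\cE_T(f).
\]
The one-dimensional Poincar\'e inequality gives the same bound for $\sum_{\ell\cap Q}(f-f_{\ell\cap Q})^2$. Now $F_\rho$ takes the same values on all $\rho^{d-1}$ lines of the column. Summing over columns and directions, we get
\[
\sum_Q(F_\rho-f_Q)^2\le N^{o(1)}\rho^{d-1}\cE_Q(f).
\]
Finally, $\sum_Q(f-F_\rho)^2\le N^{o(1)}\rho^{\beta'}\cE_Q(f)$, which is smaller.
\end{proof}

\subsection{A Harnack distance}
For $\mu>0$ define the metric
\[
d_\mu(x,y)=\sup\{|\log u(x)-\log u(y)|\colon u>0,\ \mathcal Lu\le\mu u\text{ on }\Z^d\}.
\]
We shall apply it to the resolvent $u_\mu(x)=\int_0^\infty e^{-\mu s}p_s(0,x)\,{\rm d}s$. Since $z\ge1$, neighboring sites satisfy
\begin{equation}\label{edge}
d_\mu(x,y)\le\log(\mu+\omega(x)\vee\omega(y)).
\end{equation}

\begin{lemma}\label{harnack}
(i) Let $u>0$ satisfy $\mathcal Lu\le\mu u$, and let $\chi$ have finite support. Then
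\begin{equation}\label{moser}
\sum_{e\subset\{\chi=1\}}\omega(e)(\nabla\log u(e))^2\le\cE(\chi)+\mu\|\chi\|_2^2.
\end{equation}
(ii) Let $\epsilon>0$ and $\mu\le N^C$. A segment of $\rho$ sites in $B_N$, on a line of conductance $\Lambda$, has $d_\mu$-diameter at most
\begin{equation}\label{thin}
C_\epsilon\log N\left(1+N^{a\epsilon}\sqrt{\frac{\rho^{1+a}+\mu\rho^2}{\Lambda}}\right).
\end{equation}
\end{lemma}
\begin{proof}
On an edge $\{x,y\}$ we have the identity
\[
(\nabla\chi)^2=u(x)u(y)(\nabla(\chi/u))^2+\nabla u\,\nabla(\chi^2/u).
\]
Multiplied by $\omega$ and summed, the last term equals $-\sum\chi^2\mathcal Lu/u\ge-\mu\|\chi\|_2^2$. The first term on the right is non-negative. Where $\chi=1$ it equals $4\sinh^2(\frac12\nabla\log u)\ge(\nabla\log u)^2$. This proves (i).

For (ii), call a site of the segment exceptional if a crossing line through it has $U\le(\rho N^\epsilon)^{-1}$. There are at most $C_\epsilon$ such sites. By Lemma~\ref{count}(e), the conductances of the lines crossing at the other sites sum to at most $S=N^{a\epsilon+o(1)}\rho^a$.

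Decompose the segment dyadically towards its ends and towards the exceptional sites. This covers its edges by $C_\epsilon$ single edges and $C_\epsilon\log N$ intervals $J$, such that each $3J$ lies in the segment and has no exceptional site. For the single edges use \eqref{edge}. For $J$, use \eqref{moser} with a trapezoid $\chi$ supported on $3J$ and equal to one on $J$. By the Cauchy--Schwarz inequality, the squared diameter of $J$ is at most
\[
\frac{|J|}\Lambda\left(\frac{C\Lambda}{|J|}+2S+\mu\rho\right).\qedhere
\]
\end{proof}

\section{Proofs for the return probability}
\subsection{Hitting fast lines}
Let $H_\Lambda$ be the union of the lines with $z\ge\Lambda$, and let $T_\Lambda$ be its hitting time. We bound the capacity of $H_\Lambda$ by a cutoff defined through a first passage metric. A shortest path can use the same line several times, so counting paths would bring in higher moments. The next lemma avoids them.

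\begin{lemma}\label{ball}
Let $L(\ell)\ge0$ be independent and identically distributed, and give each edge of $\ell$ the length $1/L(\ell)$. Let $\mathfrak B$ be the set of sites joined to $0$ by a path of length at most one. For any line $\ell_0\ni0$,
\[
\E\bigl[\,|\mathfrak B|\ \big|\ L(\ell_0)\bigr]\le C(1+L(\ell_0))e^{C\E[L]}.
\]
\end{lemma}
\begin{proof}
Order the lines by their speed $L$, breaking ties with independent uniform labels. A path \emph{uses} a line when it crosses one of its edges. By convention, a path from $0$ and its initial pieces also use $\ell_0$ at time zero.

We encode a piece $\pi$ of the path by a binary tree with a line at each node. The tree is empty if $\pi$ uses no line. Otherwise, let $\ell^*$ be the fastest line used by $\pi$, and let $y$ be the site where its first use begins. The left subtree encodes the part of $\pi$ before this use, and is empty if $\ell^*=\ell_0$. List the lines of the left subtree together with $\ell^*$. Let $\ell'$ be the last line of this list that $\pi$ uses, and let $y'$ be the site where that last use ends. The right subtree encodes the part of $\pi$ after it. The root carries $\ell^*$ and records three data:
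\begin{itemize}
\item the direction of $\ell^*$,
\item the position of $\ell'$ in the list,
\item the difference $n$ of the coordinates of $y'$ and $y$ in the direction of $\ell'$.
\end{itemize}

By induction, the tree and the recorded data determine all the lines and the endpoint of the path. The lines are distinct, $\ell_0$ is at the leftmost node, and each line is faster than its descendants. The stretches from $y$ to $y'$ belonging to different nodes are disjoint, and each uses no line faster than its $\ell^*$. Hence $|n|\le L(\ell_0)$ at the node of $\ell_0$, and the other nodes $1,\dots,m$ satisfy
\begin{equation}\label{simplex}
\sum_{j=1}^m\frac{|n_j|\vee1}{L_j}\le1,
\end{equation}
where $L_j$ is the speed at node $j$.

Fix the tree, which has at most $4^{m+1}$ choices. Let $h_j$ be the number of nodes other than that of $\ell_0$ in the subtree rooted at $j$. The directions and positions have at most $\prod_j2dh_j$ choices. For fixed data the lines are non-random and distinct, so $L_1,\dots,L_m$ are independent copies of $L$. Comparison with the volume of a simplex shows that \eqref{simplex} has at most $3^m\prod_jL_j/m!$ integer solutions. By symmetry,
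\[
\E\Bigl[\prod_jL_j;\ \text{each $j$ is the fastest of its $h_j$ nodes}\Bigr]=\frac{\E[L]^m}{\prod_jh_j}.
\]
The factors $h_j$ cancel. The expected number of codes is therefore at most $4(1+2L(\ell_0))\sum_m(24d\,\E[L])^m/m!$.
\end{proof}

For a function $\chi$ of the environment, let $\nabla_i\chi$ be its increment under the shift by $\mathbf e_i$, and put
\[
D(\chi)=\sum_i\E[z_i(0)(\nabla_i\chi)^2].
\]
If $\chi=1$ on $\{0\in H_\Lambda\}$, we have the standard capacity bound
\begin{equation}\label{capacity}
\E P_0(T_\Lambda\le t)\le e\,\bigl(tD(\chi)+\E[\chi^2]\bigr).
\end{equation}
Indeed, truncating $z$ at $\Lambda$ decreases $D$ and does not change the walk before $T_\Lambda$. The environment seen from the truncated walk is reversible under $\P$ and has a bounded generator. The truncated form of $tD(\chi)+\E[\chi^2]$ is then minimized by $v=E_0[e^{-T_\Lambda/t}]$, and the minimum is $\E[v]$.

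Let $K(\Lambda)=\E[\sqrt z;z<\Lambda]=\Lambda^{(1/2-\alpha)_++o(1)}$.

\begin{lemma}\label{cutoff}
For large $\Lambda$ there is a function $\chi_\Lambda\in[0,1]$, equal to one on $\{0\in H_\Lambda\}$, such that $\P(\chi_\Lambda>0)\le C\P(z\ge\Lambda)$ and, for $\Lambda'\le\Lambda$,
\[
\E[z_i(0)(\nabla_i\chi_\Lambda)^2;z_i(0)<\Lambda']\le C\P(z\ge\Lambda)K(\Lambda)K(\Lambda').
\]
Moreover, $\nabla_i\chi_\Lambda=0$ when $z_i(0)\ge\Lambda$.
\end{lemma}
\begin{proof}
Write $K=K(\Lambda)$, and use the speeds $L=K^{-1}\sqrt z\,1_{\{z<\Lambda\}}$. Let $\chi_\Lambda=(1-\operatorname{dist}(0,H_\Lambda))_+$ in the resulting metric.

Give each line of $H_\Lambda$ a new independent speed, with the law of $L$ conditioned on $z<\Lambda$. This only enlarges $\mathfrak B$. The speeds are now independent of $H_\Lambda$, and have mean at most two. By Lemma~\ref{ball}, for $z_i(0)<\Lambda$,
\[
\P(\chi_\Lambda>0\mid z_i(0))\le C\P(z\ge\Lambda)\bigl(1+\sqrt{z_i(0)}/K\bigr).
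\]
This gives the first bound. The same estimate holds at the other endpoint of the edge, and $z_i(0)(\nabla_i\chi_\Lambda)^2\le z_i(0)\wedge K^2$. The second bound now follows from $(z\wedge K^2)(1+\sqrt z/K)\le2K\sqrt z$.
\end{proof}

\subsection{Proof of Theorem~\ref{on}: the case $\alpha>\frac13$}
We first show that for every $A>1/\beta$, $\P$-almost surely,
\begin{equation}\label{exit}
P_0(\tau_{t^A}\le t)\le t^{1-A\beta+o(1)}.
\end{equation}
Let $R=t^A$. The walk with conductances $z\wedge\Lambda$ is a martingale, and its environment is stationary. By Doob's inequality, its averaged probability to leave $B_R$ by time $t$ is at most $Ct\E[z\wedge\Lambda]/R^2$. Together with \eqref{capacity} and Lemma~\ref{cutoff}, this gives
\[
\E P_0(\tau_R\le t)\le t\Lambda^{o(1)}\Bigl(\Lambda^{-\alpha+(1-2\alpha)_+}+\Lambda^{(1-\alpha)_+}R^{-2}\Bigr).
\]
Take $\Lambda=R^{1/\alpha}$ for $\alpha\le\frac12$, and $\Lambda=R^2$ for $\alpha>\frac12$. The result is $tR^{-\beta+o(1)}$, except when $d=2$ and $\frac12<\alpha<1$.

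In that case, take $\Lambda=R^{1/\alpha+\epsilon}$. By Lemma~\ref{count}(d), almost surely the truncation has no effect before $\tau_R$ for large $R$. Only Doob's bound is then needed, and it is at most $tR^{-\beta+C\epsilon}$. In all cases, Markov's inequality and the Borel--Cantelli lemma along dyadic $t$ give \eqref{exit}.

\medskip\noindent\underline{\textsc{Lower bound}}:
Combine \eqref{CS} and \eqref{exit}, with $A$ close to $1/\beta$.

\medskip\noindent\underline{\textsc{Upper bound}}:
Choose $A$ so large that \eqref{exit} is $o(t^{-d/\beta})$. Let $p^B$ be the kernel killed outside $B=B_{t^A}$, and let $\rho\asymp t^{1/\beta-\epsilon}$ be dyadic. Summing \eqref{PI} over a tiling, we get, for $f$ supported in $B$,
\[
\|f\|_2^2\le t^{o(1)}\rho^\beta\cE(f)+\rho^{-d}\|f\|_1^2.
\]
Hence $\varphi(s)=\|p^B_s(0,\cdot)\|_2^2$ satisfies $\varphi'\le-t^{-1+\epsilon\beta/2}(\varphi-\rho^{-d})_+$. It follows that $p_t^B(0,0)=\varphi(t/2)\le2\rho^{-d}$ for large $t$. Since $p_t(0,0)\le p_t^B(0,0)+P_0(\tau_{t^A}\le t)$, the proof is complete. \qed

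\subsection{Lower bounds of Theorem~\ref{on}: the case $\alpha\le\frac13$}
There are two strategies. The first proves the lower bound in (3), and the better of the two proves that in (2).

\medskip\noindent\underline{\textsc{Hiding in a trap}}:
We show that $p_t(0,0)\ge\exp\{-Ct^{(d-1)/(d+1)}\}$. Let $r=\lceil t^{1/(d+1)}\rceil$. A \emph{trap} is a cube of side $r$ such that every line meeting it has $U\ge\frac12$. Set
\[
R=\exp\{C_0r^{d-1}\},\qquad \rho_1=R^{1/(a+2)},\qquad \rho_2=\rho_1^{1/(3\alpha(a+2))}.
\]
Here $C_0$ is so large that $2^{-dr^{d-1}}\ge\rho_2^{-1/4}$. Let $\mu=1/t$.

We claim that almost surely, for large $r$, every $y\in H_R\cap B_R$ has a trap $Q$ with
\begin{equation}\label{reach}
d_\mu(y,w)\le C\log R\quad\text{for all }w\in Q.
\end{equation}
Fix $y\in B_R$ and directions $i\ne j$. For $0\le n\le\rho_1/(2r)$, let $y_n=y+2rn\mathbf e_i$. Call $n$ successful if the line $\ell_n=y_n+\Z\mathbf e_j$ has $U\le\rho_1^{-1/2}$, and all lines in direction $j$ meeting $y_n+[1,r]^d$ have $U\ge\frac12$. These events are independent and have probability at least $\rho_1^{-3/4}$.

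Let $n$ be the first success. It is determined by the lines in direction $j$. Given these, the cubes
\[
y_n+2rn'\mathbf e_j+[1,r]^d,\qquad 0\le n'\le\rho_2/(2r),
\]
are traps independently, each with probability at least $\rho_2^{-1/4}$. So the construction fails with probability at most $\exp\{-R^c\}$. By the Borel--Cantelli lemma, it succeeds for all $y,i,j$ when $r$ is large.

If $y\in H_R$, choose $i$ with $z_i(y)\ge R=\rho_1^{a+2}$. We also have $z(\ell_n)\ge\rho_2^{a+2}$. Apply \eqref{thin} with $N=4R$ and a small fixed $\epsilon$. The segment from $y$ to $y_n$, and the segment of $\ell_n$ leading to the trap, both have diameter $O(\log R)$. By \eqref{edge}, entering the trap costs $O(\log R)$, and moving inside it costs $O(r)$. This proves \eqref{reach}.

By Doob's inequality, the probability of leaving $B_R$ before time $t\wedge T_R$ is at most $CtR/R^2=o(1)$. If $P_0(\tau_R>t)\ge\frac14$, we conclude by \eqref{CS}. Otherwise, some $y\in H_R\cap B_R$ is hit by time $t$ with probability at least $cR^{-d}$. Then $u_\mu(y)\ge cR^{-d}/(\mu+\omega(y))\ge R^{-C}$, and \eqref{reach} gives $u_\mu\ge R^{-C}$ on a trap $Q$.

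The principal Dirichlet eigenvalue of $Q$ is at most $C/r^2$. Taking the trace of the killed semigroup, we find $w\in Q$ with $p_t(w,w)\ge r^{-d}e^{-Ct/r^2}$. There is also an $s$ with $p_s(0,w)\ge\mu u_\mu(w)$. Thus
\[
p_t(0,0)\ge p_{t+2s}(0,0)\ge p_s(0,w)^2p_t(w,w)\ge\exp\{-C(r^{d-1}+t/r^2)\}.
\]

\medskip\noindent\underline{\textsc{Avoiding the fastest lines}}:
Let $\alpha=\frac13$. We show that $p_t(0,0)\ge\exp\{-t^{1/2+o(1)}\}$. Let $J\asymp\sqrt t$ be dyadic, and put $\Lambda=e^J$. Let $\chi$ be the average of $\chi_{\Lambda_k}$ over the $n\asymp J/\log J$ values $\Lambda_k=J^{12k}\le\Lambda$, $k\ge1$.

By Lemma~\ref{cutoff}, each $\chi_{\Lambda_k}$ has energy at most $C$. For $k<l$, the gradient of $\chi_{\Lambda_k}$ lives on lines with $z<\Lambda_k$. On these lines $\chi_{\Lambda_l}$ has energy at most $C(\Lambda_k/\Lambda_l)^{1/6}\le CJ^{-2}$. Hence $D(\chi)\le C/n+C/J$, and $\E[\chi^2]\le CJ^{-4}$. With $T=J^{1-\epsilon}$, the bound \eqref{capacity} gives
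\[
\E P_0(T_\Lambda\le T)\le CJ^{-\epsilon}\log J.
\]

To extend this to longer times, we use the pruning argument that extracts a subgraph of large minimal degree. Let $\Pi$ be the time $T$ kernel of the environment seen from the walk, killed at $T_\Lambda$. It is symmetric with respect to $\P$. For a set $G$ of environments, let
\[
\kappa(G)=\E[1_G(1-\Pi1_G)]\ge0.
\]
Start with the whole space $G_0$, and put $G_{k+1}=G_k\cap\{\Pi1_{G_k}\ge\frac14\}$. With $S=G_k\setminus G_{k+1}$, symmetry gives
\[
\kappa(G_{k+1})\le\kappa(G_k)-\P(S)+2\E[1_S\Pi1_{G_k}]\le\kappa(G_k)-\tfrac12\P(S).
\]
So $G=\bigcap_kG_k$ satisfies $\P(G^c)\le2\kappa(G_0)=2\E P_0(T_\Lambda\le T)$. Moreover, $\Pi1_G\ge\frac14$ on $G$. By the Borel--Cantelli lemma in $J$, almost surely
\[
P_0(T_\Lambda>t)\ge4^{-t/T-1}\quad\text{for all large }t.
\]
Take $R=\Lambda8^{t/T}$. The probability of leaving $B_R$ before $t\wedge T_\Lambda$ is at most $Ct\Lambda/R^2$, which is negligible in comparison. Now \eqref{CS} gives $p_t(0,0)\ge\exp\{-C(J+t/T)\}$. \qed

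\subsection{Upper bounds of Theorem~\ref{on}: the case $\alpha\le\frac13$}
Let $\lambda(R)$ be the principal Dirichlet eigenvalue of $-\mathcal L$ in $B_R$.

\begin{lemma}\label{gap}
$\P$-almost surely, for all large $R$ and with $J=\log R$,
\[
\frac1{\lambda(R)}\le C\begin{cases}J^{2/(d-1)},&\alpha<\frac13,\\[2pt]
(J^{2/(d-1)}+J)(\log J)^3,&\alpha=\frac13.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $r$ be a power of two with $C_1J\le r^{d-1}\le2^dC_1J$, where $C_1$ is large. Place $B_R$ inside a cube whose side is a power of two of order $R$. Subdivide this cube dyadically down to side $r$. We work in the planes parallel to $\mathbf e_1$ and $\mathbf e_2$, and call their squares of side $r$ \emph{base squares}.

\smallskip\noindent\emph{Choice of lines.}
Let $K_0=r$ if $\alpha<\frac13$. If $\alpha=\frac13$, let $K_0$ be a power of two comparable to a large multiple of $\log J$. Consider a square $S$ of side $\rho\ge2r$ and a dyadic $K\in[K_0,r]$. We say that $K$ \emph{fails} at $S$ if, in one of the two directions, fewer than $K/4$ of the lines meeting $S$ have
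\begin{equation}\label{band}
U\in\Bigl(\frac K{2\rho},\frac K\rho\Bigr].
\end{equation}
The expected number of such lines in each direction is $K/2$. Let $K(S)$ be the smallest $K$ that does not fail, and \emph{choose} the corresponding lines. Put
\[
T(S)=\frac{\rho^3}{K(S)\Phi(K(S)/\rho)}.
\]
For a base square, choose all its lines and put $T(S)=r^2$.

Call a base square \emph{good} if every $K$ fails at fewer than $r/K$ of its ancestors. In particular, $K=r$ never fails there, so $K(S)$ is defined for all the ancestors. For fixed $K$, the ranges \eqref{band} at different scales are disjoint. Thus, for $n$ prescribed ancestors and directions, the total count is a sum of independent Bernoulli variables with mean $nK/2$. By Chernoff's bound, $K$ fails at $n$ or more ancestors with probability at most
\[
(CJ)^ne^{-nK/16}\le e^{-nK/32}.
\]
So a base square is good with probability at least $1-e^{-r/40}$.

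The $r^{d-2}$ base squares of a cube of side $r$ lie in parallel planes, and so they are good independently. More than half of them are bad with probability at most $e^{-cr^{d-1}}$. If $C_1$ is large, then almost surely, for large $R$, at least half are good in every such cube.

Let $S_0\subset S_1\subset\cdots$ be a good base square and its ancestors, with sides $\rho_j=2^jr$. If $\alpha<\frac13$, then
\[
\sum_jT(S_j)\le Cr^2\sum_j\frac{2^{3j}}{\Phi(2^{-j})}\le Cr^2.
\]
If $\alpha=\frac13$, then $T(S_j)\le CK(S_j)^2$ for $j\ge1$. Also, $K(S_j)=2K>K_0$ implies that $K$ fails at $S_j$. Hence
\[
\sum_jT(S_j)\le C\Bigl(r^2+JK_0^2+\sum_K\frac rKK^2\Bigr)\le C(r^2+JK_0^2).
\]
Denote the applicable bound by $T_*$.

\smallskip\noindent\emph{Energy estimate.}
Let $f$ be supported in $B_R$. Let $m(S)$ be the mean of $f$ over the crossing points of the chosen lines of $S$. Let $\cE^*(S)$ be the energy of $f$ on these lines inside the parent of $S$.

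Join a crossing point of $S_j$ to one of $S_{j+1}$, first horizontally and then vertically, and average over both points. The Cauchy--Schwarz inequality gives
\[
|m(S_j)-m(S_{j+1})|\le C\sum_{k=j}^{j+1}\bigl(T(S_k)\rho_k^{-2}\cE^*(S_k)\bigr)^{1/2}.
\]
For the largest square, follow its chosen horizontal lines out of $B_R$, where $f=0$. Therefore
\[
m(S_0)^2\le CT_*\sum_j\rho_j^{-2}\cE^*(S_j).
\]
Multiply by $r^2$ and sum over the good base squares. This gives
\[
\sum_{S_0\text{ good}}r^2m(S_0)^2\le CT_*\sum_S\cE^*(S).
\]
For a given edge and a given $K$, the condition \eqref{band} determines $\rho$. So each edge is counted in the last sum at most $C(1+\log(r/K_0))$ times.

Finally, apply the usual Poincar\'e inequality in each cube of side $r$. Since at least half of its base squares are good,
\[
\|f\|_2^2\le Cr^2\cE(f)+C\sum_{S_0\text{ good}}r^2m(S_0)^2.
\]
The lemma follows.
\end{proof}

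We next show that the walk is unlikely to return from far away:
\begin{equation}\label{return}
P_y(X\text{ hits }0)\le C(\omega)|y|^{-1/2}.
\end{equation}
Let $h$ be the probability of hitting $0$ before leaving a large box, and let $V(s)=|\{h>s\}|$. By the maximum principle, $\{h>s\}$ is connected and contains $0$. So it lies in $B_{V(s)}$.

For $s\le\frac12$, the function $g=(h-s)_+\wedge s$ satisfies $\cE(g)\le\cE(h,g)\le s\omega(0)$, where $\cE(\cdot,\cdot)$ is the bilinear form. Since $g=s$ on $\{h>2s\}$, Lemma~\ref{gap} gives
\[
V(2s)\le C(\omega)s^{-1}\log^3(1+V(s)).
\]
Thus $V(s)\le s^{-2}$ implies $V(2s)\le(2s)^{-2}$, for $s$ below some $s_0(\omega)$ that does not depend on the box. The bound $V(s)\le s^{-2}$ is trivial for very small $s$, so it holds for all dyadic $s\le s_0(\omega)$. Letting the box grow proves \eqref{return}.

By the strong Markov property at $\tau_R$,
\[
p_t(0,0)\le e^{-\lambda(R)t}+C(\omega)R^{-1/2}.
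\]
Choosing $\log R=t^{q_0}$ and applying Lemma~\ref{gap} completes the proof of Theorem~\ref{on}. \qed

\section{Proofs for the off-diagonal estimate}
Write $x=x_t$, $q=q(\delta)$ and $q_*=q_*(\delta)$. We apply the lemmas of Section~3 with $N=t^{\delta+2}$, and constants may now depend on $\delta$. Define
\[
\sigma(\mu)=\mu\vee\mu^{1-1/b}.
\]
This can be thought of as the rate at which a walk with killing rate $\mu$ is lost from a line. The definition of $q_*$ is equivalent to
\begin{equation}\label{balance}
\begin{split}
t^{\gamma\delta}\sqrt{\sigma(t^{q-1})}\le t^q&\iff q\ge q_*,\\
t^{\gamma\delta}\sqrt{\sigma(t^{q-1})}\ge t^q&\iff q\le q_*.
\end{split}
\end{equation}

\subsection{Upper bound of Theorem~\ref{off}}
If $q=0$, use $p_t(0,x)\le\sqrt{p_t(0,0)}$ and Theorem~\ref{on}.

Let $q>0$. Then $\gamma>0$, so $\alpha>\frac{d-1}2$ and $q_0=0$. Put $R=|x|-1$. The lines meeting $B_R$ have conductance at most $\Lambda=t^{2(1-\gamma)\delta+o(1)}$. Set
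\[
\mu=t^{q-1-3\epsilon},\qquad \xi=t^{q-\delta-2\epsilon}\le1.
\]
We claim that for every $i$ and every $f$ supported in $B_R$,
\begin{equation}\label{form}
\sum_yz_i(y)f(y)^2\le t^{o(1)}\Bigl(\frac\Lambda{\sigma(\mu)}+\frac1\mu\Bigr)\bigl(\cE(f)+\mu\|f\|_2^2\bigr).
\end{equation}
This is immediate for $\mu\ge1$. For $\mu<1$, let $w=\mu^{-1/(b+d-2)}$. Then $w^{b-1}=1/\sigma(\mu)$ and $w^{1-d}=\mu/\sigma(\mu)$.

For dyadic $u$, consider the lines in direction $i$ with $U\in(u/2,u]$. Tile the space by cubes of dyadic side $\rho\asymp w\wedge u^{-1/(d-1)}$. Each cube meets at most $t^{o(1)}$ of these lines. By \eqref{TI}, their contribution to \eqref{form} is at most
\[
t^{o(1)}(\Lambda\wedge u^{-1/\alpha})\bigl(\rho^{b-1}\cE(f)+\rho^{1-d}\|f\|_2^2\bigr).
\]
This has the required form, apart from the second term in the case $u^{-1/(d-1)}<w$. Its coefficient is then $t^{o(1)}u^{1-1/\alpha}$, which is $t^{o(1)}$ or less if $\alpha\ge1$.

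If $\alpha<1$, then $d=2$, $b=\beta$ and $2\gamma=\beta-1$. In this case $q>0$ forces $\beta\delta>1$, and so $w\le R$ for small $\epsilon$. Hence
\[
u^{1-1/\alpha}\le w^{1/\alpha-1}\le t^{o(1)}\Lambda/w=t^{o(1)}\Lambda\mu/\sigma(\mu).
\]
Summing over the $O(\log t)$ values of $u$ proves \eqref{form}.

Since $q\le2\delta-1$ and $q\le q_*$, the relation \eqref{balance} gives
\[
\xi^2\Bigl(\frac\Lambda{\sigma(\mu)}+\frac1\mu\Bigr)\le t^{-\epsilon+o(1)}.
\]
Let $\psi(y)=\pm\xi y_i$. By \eqref{form}, for $f$ supported in $B_R$ and large $t$,
\[
\langle f,e^\psi\mathcal Le^{-\psi}f\rangle\le-\cE(f)+C\xi^2\sum_yz_i(y)f(y)^2\le\mu\|f\|_2^2.
\]
Therefore the kernel killed outside $B_R$ satisfies $p_s^{B_R}(0,y)\le e^{-\xi|y|+\mu s}$. Summing the exit rates over the boundary of $B_R$, we obtain
\[
p_t(0,x)\le P_0(\tau_R\le t)\le t^Ce^{-\xi R+\mu t}\le\exp\{-t^{q-2\epsilon+o(1)}\}.\qed
\]

\subsection{Lower bound of Theorem~\ref{off}}
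The main step is the following estimate on the Harnack distance.

\begin{proposition}\label{distance}
Uniformly in $t^{-1}\le\mu\le t^{\delta+1}$,
\begin{align}
d_\mu(0,x)&\le t^{o(1)}\bigl(1+t^{\gamma\delta}\sqrt{\sigma(\mu)}\bigr),\label{d1}\\
d_\mu(0,x)&\le t^{o(1)}\bigl(1+t^\delta\sqrt\mu\bigr)\qquad\text{if }\alpha\ge1.\label{d2}
\end{align}
\end{proposition}
\begin{proof}
Let $M\asymp t^\epsilon$ be a power of two, and let $r$ range over the powers of $M$. Let $\Delta(r)$ be the largest $d_\mu$-distance between sites $y,y'$ with $|y-y'|\le r$. We shall prove
\begin{equation}\label{recursion}
\Delta(Mr)\le C_\epsilon\Delta(r)+M^CG(r),
\end{equation}
with $G(r)=1+r^\gamma\sqrt{\sigma(\mu)}$ for \eqref{d1}, and $G(r)=1+r\sqrt\mu$ for \eqref{d2}.

This suffices. Indeed, $\Delta(1)\le C\log t$ by \eqref{edge}, and at most $C/\epsilon$ steps reach the scale $|x|$. So $d_\mu(0,x)\le t^{C\epsilon}G(t^\delta)$. Each step involves only sites within distance $CMr$ of $y$, so all sites that occur lie in $B_N$.

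Fix $y,y'$ with $|y-y'|\le Mr$, and a positive function $u$ with $\mathcal Lu\le\mu u$.

\medskip\noindent\underline{\textsc{The bound \eqref{d1} for $d\ge3$}}:
We correct the coordinates one at a time. Within distance $r$ of the current site there is a line in the required direction with conductance at least $r^{(d-1)/\alpha}t^{-o(1)}$. Move to it, and follow it for at most $CMr$ steps. The moves onto the $d$ lines and the final move to $y'$ cost at most $C\Delta(r)$. By \eqref{thin}, each segment costs at most
\[
M^C\Bigl(1+r^{-\frac{d-1}{2\alpha}}\sqrt{r^{1+a}+\mu r^2}\Bigr).
\]
If $\alpha\ge1$, this is at most $M^C(1+r^\gamma\sqrt{1+\mu})$. If $\alpha<1$, the same bound holds because $1+\frac1\alpha\le\frac{d-1}\alpha$. Since $\sigma(\mu)=1\vee\mu$, we get \eqref{recursion}.

\medskip\noindent\underline{\textsc{A chain of cubes}}:
For the remaining cases, consider the cube of side $10Mr$ centered at $y$, tiled by cubes of side $r$. Call a line meeting it exceptional if $U\le(Mr)^{1-d}/M$. By Lemma~\ref{count}, there are at most $C_\epsilon$ exceptional lines. The conductances of the other lines sum to at most $M^Cr^{(d-1)a}$.

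For each exceptional line, choose a coordinate hyperplane containing it, and delete the cubes $Q$ for which $5Q$ meets this hyperplane. Both $y$ and $y'$ are within distance $C_\epsilon r$ of a remaining cube. Changing one coordinate at a time, we join these two cubes by a chain of at most $CM$ adjacent cubes, of which at most $C_\epsilon$ are deleted.

We shall assign to each remaining cube a number between the minimum and the maximum of $\log u$ on it. The two ends and the deleted cubes then cost at most $C_\epsilon\Delta(r)$ in total. So \eqref{recursion} follows if the numbers of adjacent remaining cubes $Q,Q'$ differ by at most $M^CG(r)$.

Let $\chi^*$ be a cutoff equal to one on $3Q$, supported in the interior of $5Q$, with gradient at most $C/r$. (For $r=1$, the required bound follows from \eqref{edge}.) Then
\begin{equation}\label{tent}
\cE(\chi^*)\le M^Cr^{(d-1)a-1}.
\end{equation}

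\medskip\noindent\underline{\textsc{The bound \eqref{d2}}}:
Here $a=1$. Assign to $Q$ the mean of $\log u$. The usual Poincar\'e inequality, \eqref{moser} and \eqref{tent} give
\[
|(\log u)_Q-(\log u)_{Q'}|^2\le Cr^{2-d}\bigl(M^Cr^{d-2}+\mu r^d\bigr).
\]
This is the required bound.

\medskip\noindent\underline{\textsc{The bound \eqref{d1} for $d=2$}}:
Assign to $Q$ the value of $\log u$ at the crossing of its best horizontal and best vertical line. The crossings of $Q$ and $Q'$ are joined by two segments in $3Q$, which lie on lines with $U\le(\log N)^2/r$. We need a cutoff that equals one on these segments but has much smaller support than $\chi^*$.

Fix $w\in[1,r]$. Let $r_k=rM^{-k}$, and let $n$ be the largest index with $r_n\ge w$. Let $W_k$ be the union of the lines with $U\le(\log N)^2/r_k$. Using the supremum norm distance, put
\[
\chi_k=\Bigl(1-\frac{\operatorname{dist}(\cdot,W_k)}{r_{k+1}}\Bigr)_+,\qquad
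\chi=\chi^*\prod_{k<n}\chi_k.
\]
Since the sets $W_k$ increase with $k$, we have $\chi=1$ on the two segments.

By Lemma~\ref{count}(b), inside a square of side $r_k$ the support of $\chi_k$ is covered by $CM(\log N)^2$ squares of side $r_{k+1}$. As $n\le C/\epsilon$, induction shows that the support of $\chi^*\prod_{j<k}\chi_j$ is covered by $t^{o(1)}r/r_k$ squares of side $r_k$.

The gradient of $\chi_k$ is at most $M/r_k$, and it vanishes along the lines of $W_k$. By Lemma~\ref{count}(e), the other edges in or next to a square of side $r_k$ have total conductance at most $t^{o(1)}r_k^{1+a}$. So the factor $\chi_k$ contributes at most $t^{o(1)}M^2r\,r_k^{a-2}$ to $\cE(\chi)$. With \eqref{tent}, we obtain
\[
\cE(\chi)+\mu\|\chi\|_2^2\le M^Cr\,(r^{a-2}+w^{a-2}+\mu w).
\]
The two segments have resistance at most $t^{o(1)}r^{1-1/\alpha}$. By \eqref{moser}, the squared difference of the assigned numbers is at most
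\begin{equation}\label{planar}
M^Cr^{2-1/\alpha}(r^{a-2}+w^{a-2}+\mu w).
\end{equation}

If $\alpha\le\frac12$, take $w=1$. Then \eqref{planar} is at most $M^C(1+\mu)$, as required.

If $\alpha>\frac12$, then $a-2=1-b$. When $r\ge\mu^{-1/b}$, take $w=1\vee\mu^{-1/b}$. This bounds \eqref{planar} by $M^Cr^{2\gamma}\sigma(\mu)$. When $r<\mu^{-1/b}$ and $\alpha<1$, take $w=r$, which bounds it by $M^C$. When $r<\mu^{-1/b}$ and $\alpha\ge1$, we have $r\sqrt\mu<1$, and the recursion already proved for \eqref{d2} suffices.
\end{proof}

We now finish the proof of Theorem~\ref{off}. Let $\mu=t^{q-1+\epsilon}$. We claim that
\begin{equation}\label{F}
F:=d_\mu(0,x)\le t^{q+\epsilon/2+o(1)}.
\end{equation}
By \eqref{q}, at least one of the inequalities $q\ge\delta$, $q\ge q_*$ and $q\ge2\delta-1$ holds. In the first case, \eqref{F} follows from \eqref{edge}. In the second, it follows from \eqref{d1} and \eqref{balance}. In the third, it follows from \eqref{d2} if $\alpha\ge1$.

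If $\alpha<1$, the third case implies the second. This is clear when $\gamma=0$, since then $q_*=0$. Otherwise $d=2$, and
\[
q_*=\bigl((\beta-1)\delta-1\bigr)\vee\frac{(\beta-1)(\beta\delta-1)}{\beta+1}\le(2\delta-1)_+.
\]
So \eqref{F} holds in all cases.

It follows that $u_\mu(x)\ge e^{-F}u_\mu(0)\ge e^{-F}/(\mu+\omega(0))$. The times $s>t$ contribute at most $e^{-\mu t}/\mu$ to $u_\mu(x)$. This is negligible, because $\mu t=t^{q+\epsilon}$. Hence $p_s(0,x)\ge t^{-C}e^{-F}$ for some $s\le t$, and
\[
p_t(0,x)\ge p_{t-s}(0,0)p_s(0,x)\ge t^{-C}e^{-F}p_t(0,0).
\]
Theorem~\ref{on} and \eqref{F} now give $p_t(0,x)\ge\exp\{-t^{q\vee q_0+\epsilon}\}$ for all large $t$. \qed

\section{Open problems}
The following questions are not settled here.
\begin{enumerate}
\item When $\alpha>\frac13$ and $q(\delta)=0$, Theorem~\ref{off} shows only that $p_t(0,x_t)=\exp\{-t^{o(1)}\}$. Is the decay polynomial, and with which exponent? The result of~\cite{DF20} for the layered model suggests that the answer depends on the direction of $x_t$.
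\item For $\alpha<\frac13$ and an exact Pareto law, does $t^{-\frac{d-1}{d+1}}\log p_t(0,0)$ converge? A limit would have to account both for the shape of the best trap and for the cost of reaching it.
\item We assumed $z\ge1$. Conductances close to zero create additional traps, and it would be interesting to know when these change Theorem~\ref{on}.
\end{enumerate}

\end{document}
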